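\documentclass[12pt,a4paper]{article}
\usepackage[top=30mm,bottom=30mm,inner=20mm,outer=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Thi}{Thi}
\DeclareMathOperator{\Rop}{Rop}
\DeclareMathOperator{\bri}{bridge}
\DeclareMathOperator{\bra}{braid}
\DeclareMathOperator{\spi}{spiral}

\title{Total curvature of thick knots and the\\ circular elastic knot conjecture}
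\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider knots whose total curvature exceeds Milnor's lower bound by much less than the reciprocal of their ropelength. By deforming inscribed poly-segments inside a tube around such a knot, we show that it is almost planar and that its class has a diagram without inflection points. As the main application, we prove that if the bridge index and the braid index of a knot class both equal $b$, then its only elastic knot is the $b$-fold covered circle. This was conjectured by Gerlach, Reiter and von der Mosel, who proved the case $b=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A knot tied in a closed springy wire relaxes into a shape of small bending energy $E=\int\kappa^2\,\mathrm ds$, and it is natural to ask which shape belongs to which knot class. The question has no answer among embedded curves. By a theorem of Langer and Singer \cite{LS85}, the once covered circle is the only stable closed elastic curve in $\R^3$, so minimising sequences in a non-trivial class run into self-contact. Gerlach, Reiter and von der Mosel \cite{GRM17} therefore add a small multiple of the ropelength, minimise
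\[
E_\vartheta:=E+\vartheta\Rop
\]
among curves of length one in a given class, and let $\vartheta\to0$. The limits are called \emph{elastic knots}.

The basic lower bound is due to Milnor \cite{Mil50}. A knot of bridge index $b$ has total curvature at least $2\pi b$, and hence $E\geq(2\pi b)^2$. If the braid index is also $b$, this value is approached by thin closed braids around the $b$-fold covered circle. The circular elastic knot conjecture \cite[Section 7]{GRM17} predicts that this circle is then the only elastic knot. The prediction is supported by experiments and simulations \cite{GPL07,DER21}, and it concerns many classes: they include all torus knots, and their number grows exponentially with the crossing number \cite{DER21}. The case $b=2$, that is, the case of $(2,n)$-torus knots, is the main theorem of \cite{GRM17}. To the best of our knowledge, no case with $b\geq3$ has been proved.

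The difficulty is that the equality $E=(2\pi b)^2$ only forces constant curvature. It also holds, for instance, for a chain of $b$ congruent circles that touch tangentially and lie in different planes. For $b=2$, the possible limits are classified in \cite{GRM17}, and the unwanted ones are excluded by showing that nearby knots exceed Milnor's bound by an amount proportional to their thickness. We prove an estimate of this kind for every $b$, with no classification of limits.

Our use of poly-segments follows recent work of Er\"os, Rott and Xu \cite{ERX26} on timelike curves. They obtain a sharp inequality and its rigidity by inscribing poly-segments, passing to convex poly-segments in a model plane, and deforming these without increasing the total curvature. Their operations are global and would not preserve a knot class, so we use none of their results directly. Instead, we confine the deformation to a tube around the knot. Milnor's bound then forces it to stall, and we show that it can only stall at a poly-segment which is almost planar and locally convex.

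Our main result is the following.

\begin{theorem}[Circular elastic knots]\label{thm:intro}
Let $\K$ be a non-trivial tame knot class with bridge index $b$, and let $\gamma_\vartheta$ minimise $E_\vartheta$ among unit-speed curves of length one in $\K$. There are constants $c,C>0$, depending only on $\K$, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item If the braid index of $\K$ is $b$, then, up to isometries of $\R^3$, the curves $\gamma_\vartheta$ converge strongly in $H^2$ to the $b$-fold covered circle as $\vartheta\to0$. In particular, this circle is the only elastic knot for $\K$. For small $\vartheta$, the energy and the thickness satisfy
\[
c\,\vartheta^{2/3}\leq E_\vartheta(\gamma_\vartheta)-(2\pi b)^2\leq C\vartheta^{2/3},\qquad
c\,\vartheta^{1/3}\leq\Thi(\gamma_\vartheta)\leq C\vartheta^{1/3}.
\]
\item If the braid index of $\K$ exceeds $b$, then the $b$-fold covered circle is not an elastic knot for $\K$, and $E_\vartheta(\gamma_\vartheta)-(2\pi b)^2\geq c\,\vartheta^{1/2}$.
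\end{enumerate}
\end{theorem}

For example, the elastic $(m,n)$-torus knot with $2\leq m<n$ is the $m$-fold covered circle, since its bridge index is $m$ by \cite{Sch54}. Along the way, we show that the rate at which knots of bounded ropelength approach Milnor's bound detects whether the bridge index equals the spiral index of \cite{AGH10}, see Theorem~\ref{thm:rates}.

\section{Preliminaries}

Curves are parametrised on $\R/\Z$, whose distance function is denoted by $d$. Throughout, $\K$ is a non-trivial tame knot class, and $\C(\K)$ is the set of embedded unit-speed curves in $H^2(\R/\Z,\R^3)$ that represent $\K$.

\begin{definition}[Thickness and ropelength, cf.\ \cite{GM99}]
The \emph{thickness} $\Thi(\gamma)$ of an embedded closed curve is the infimum of the radii of circles through three distinct points of $\gamma$. Its \emph{ropelength} is $\Rop(\gamma):=L(\gamma)/\Thi(\gamma)$, where $L$ denotes the length.
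\end{definition}

A pair of distinct points of a curve is \emph{doubly critical} if the chord joining them is orthogonal to the curve at both ends. The following facts are standard, see \cite{LSDR99,CKS02} and \cite[Lemma 3.1]{DDS06}.

\begin{lemma}[Properties of thickness]\label{lem:thick}
If $\gamma\in\C(\K)$ has thickness $\rho>0$, then $\rho\leq1/(2\pi)$ and
\begin{equation}\label{eq:thick}
|\gamma'(s)-\gamma'(t)|\leq\frac{d(s,t)}{\rho},\qquad
|\gamma(s)-\gamma(t)|\geq\frac2\pi\min\{d(s,t),\pi\rho\}.
\end{equation}
The thickness of a smooth embedded curve is the minimum of its least radius of curvature and half the length of its shortest doubly critical chord.
\end{lemma}

\begin{definition}[Total rotation and curvature]
A \emph{poly-segment} is a closed polygonal curve $\sigma$. Its \emph{total rotation} $\kappa^*(\sigma)$ is the sum of the angles between the directions of consecutive edges. The \emph{total curvature} $\TC(\gamma)$ of a closed curve is the supremum of $\kappa^*(\sigma)$ over all inscribed poly-segments $\sigma$.
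\end{definition}

For regular $H^2$ curves, one has $\TC(\gamma)=\int\kappa\,\mathrm ds$, see \cite{Sul08}.

\begin{definition}[Bridge, spiral and braid index]
The \emph{bridge index} of $\K$ is the least number of local maxima of a height function on a smooth representative. The \emph{spiral index} \cite{AGH10} is the least $n$ such that some smooth representative projects orthogonally to an immersed plane curve with positive curvature and rotation number $n$. The \emph{braid index} is the least $n$ such that some representative is a closed $n$-braid, i.e., winds $n$ times around an axis with positive angular velocity.
\end{definition}

From now on, we write $b:=\bri(\K)\geq2$. One has $b\leq\spi(\K)\leq\bra(\K)$, see \cite{AGH10}.

\begin{theorem}[Milnor's inequality, cf.\ \cite{Mil50}]\label{thm:milnor}
Every poly-segment $\sigma$ representing $\K$ satisfies $\kappa^*(\sigma)\geq2\pi b$, and every regular $H^2$ curve $\gamma$ representing $\K$ satisfies $\TC(\gamma)\geq2\pi b$.
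\end{theorem}

For a regular $H^2$ curve of arbitrary length, we use the scale-invariant bending energy $E(\gamma):=L(\gamma)\int\kappa^2\,\mathrm ds$. By the Cauchy--Schwarz inequality, representatives of $\K$ satisfy
\begin{equation}\label{eq:CS}
E(\gamma)\geq\TC(\gamma)^2\geq(2\pi b)^2 .
\end{equation}

\begin{definition}[Elastic knots, cf.\ \cite{GRM17}]
An \emph{elastic knot} for $\K$ is a weak $H^2$ limit of minimisers of $E_{\vartheta_j}$ in $\C(\K)$ along a sequence $\vartheta_j\to0$.
\end{definition}

Minimisers and elastic knots exist for every tame class \cite{GRM17}. Finally, we record how far a thick curve may be moved without changing its class.

\begin{lemma}[Small perturbations]\label{lem:perturb}
Let $\gamma\in\C(\K)$ have thickness $\rho>0$, and let $f\colon\R/\Z\to\R^3$ be Lipschitz with $|f'|\leq1/4$ and $|f|\leq\rho/4$. Then $\sigma:=\gamma+f$ represents $\K$, and
\begin{equation}\label{eq:chord}
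|\sigma(s)-\sigma(t)|\geq\tfrac13\min\{d(s,t),\pi\rho\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:thick},
\[
|f(s)-f(t)|\leq\tfrac14\min\{d(s,t),\pi\rho\}\leq\tfrac\pi8|\gamma(s)-\gamma(t)|.
\]
This gives \eqref{eq:chord}, as $2/\pi-1/4>1/3$. By Kirszbraun's theorem, $\gamma(s)\mapsto f(s)$ extends to a $\frac\pi8$-Lipschitz map $G\colon\R^3\to\R^3$. Since $\pi/8<1$, the maps $\mathrm{id}+\lambda G$, $\lambda\in[0,1]$, form an ambient isotopy, and it carries $\gamma$ to $\sigma$.
\end{proof}

\section{Total curvature of thick knots}

In this section, we describe knots whose total curvature is close to $2\pi b$ in comparison with their thickness. We first set up a family of poly-segments in $\K$, then deform within this family, and finally determine the shape at which the deformation stops.

Fix $\gamma\in\C(\K)$ with thickness $\rho>0$. Let $N:=\lceil10/\rho\rceil$ and $h:=1/N$, so that $\rho/11\leq h\leq\rho/10$, and set $q_i:=\gamma(ih)$ for $i\in\Z/N\Z$. For $w=(w_i)\in(\R^3)^N$, write $\|w\|:=\max_i|w_i|$. We call $p\in(\R^3)^N$ \emph{admissible} if $\|p-q\|\leq h/20$. We denote by $\sigma_p$ the poly-segment with $\sigma_p(ih)=p_i$ that is affine on each $[ih,(i+1)h]$, and we set
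\[
e_i:=p_{i+1}-p_i,\qquad T_i:=e_i/|e_i|,\qquad\theta_i:=\measuredangle(T_{i-1},T_i).
\]

\begin{lemma}[Admissible poly-segments]\label{lem:admissible}
If $p$ is admissible, then $|\sigma_p'-\gamma'|\leq3/20$ for both one-sided derivatives, and $|\sigma_p-\gamma|\leq\rho/100$. In particular, $\sigma_p$ represents $\K$ and satisfies \eqref{eq:chord}, its length is less than $2$, and $\theta_i\leq1/3$ for all $i$.
\end{lemma}

\begin{proof}
On each interval $[ih,(i+1)h]$, the vector $\sigma_q'$ is the mean of $\gamma'$. By \eqref{eq:thick}, we get $|\sigma_q'-\gamma'|\leq h/(2\rho)\leq1/20$, and so $|\sigma_q-\gamma|\leq h/40$. Moreover, $|\sigma_p'-\sigma_q'|\leq1/10$ and $|\sigma_p-\sigma_q|\leq h/20$. This proves the two estimates, and Lemma~\ref{lem:perturb} applies. Both edges at $p_i$ make an angle of at most $\arcsin(3/20)<1/6$ with $\gamma'(ih)$.
\end{proof}

The deformation is carried out by minimising a penalised total rotation, as in Ekeland's variational principle \cite{Eke74}. Break-points may disappear in the process, in the sense that $\theta_i=0$. At such vertices, $\kappa^*$ is not differentiable and the binormal has to be replaced by a subgradient.

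\begin{lemma}[Deformation to an approximate equilibrium]\label{lem:deform}
Let $\mu>0$ satisfy $\TC(\gamma)-2\pi b\leq\mu h/40$. Then there are an admissible $p$ with $\kappa^*(\sigma_p)\leq\TC(\gamma)$ and vectors $\beta_i,F_i\in\R^3$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\beta_i$ is orthogonal to $T_{i-1}$ and $T_i$, and $T_{i-1}\times T_i=\sin(\theta_i)\,\beta_i$;
\item $F_i$ is orthogonal to $T_i$, and $\beta_{i+1}-\beta_i=F_i\times e_i$;
\item $\sum_i|F_i-F_{i-1}|\leq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ minimise $\kappa^*(\sigma_p)+\mu\|p-q\|$ on the compact set of admissible configurations. By Lemma~\ref{lem:admissible} and Theorem~\ref{thm:milnor},
\[
2\pi b+\mu\|p-q\|\leq\kappa^*(\sigma_p)+\mu\|p-q\|\leq\kappa^*(\sigma_q)\leq\TC(\gamma).
\]
Hence $\|p-q\|\leq h/40$, so $p$ is an interior point of that set. It follows that, for $\|w\|\leq1$,
\begin{equation}\label{eq:slope}
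\frac{\mathrm d}{\mathrm dt}\Big|_{t=0^+}\kappa^*(\sigma_{p+tw})\geq-\mu .
\end{equation}

Under this variation, the derivative of $T_i$ is $\omega_i\times T_i$, where
\[
\omega_i:=\frac{T_i\times(w_{i+1}-w_i)}{|e_i|}.
\]
If $\theta_i>0$, let $B_i$ consist of the single vector $T_{i-1}\times T_i/\sin\theta_i$. If $\theta_i=0$, let $B_i$ be the closed unit disc in $T_i^\perp$. In both cases, the one-sided derivative of $\theta_i$ is
\[
\max_{\beta_i\in B_i}\ \beta_i\cdot(\omega_i-\omega_{i-1}).
\]
Indeed, in the first case this follows by differentiating $\cos\theta_i=T_{i-1}\cdot T_i$, and in the second case both expressions equal $|\omega_i-\omega_{i-1}|$.

The function $\Lambda(\beta,w):=\sum_i\beta_i\cdot(\omega_i-\omega_{i-1})$ is bilinear. By \eqref{eq:slope} and the minimax theorem, there is a single $\beta\in\prod_iB_i$ with $\Lambda(\beta,w)\geq-\mu$ whenever $\|w\|\leq1$. It satisfies (i). Define
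\[
F_i:=\frac{(\beta_i-\beta_{i+1})\times T_i}{|e_i|}.
\]
Since $\beta_i-\beta_{i+1}$ is orthogonal to $T_i$, we obtain (ii). Summing by parts twice gives
\[
\Lambda(\beta,w)=\sum_i(\beta_i-\beta_{i+1})\cdot\omega_i
=\sum_iF_i\cdot(w_{i+1}-w_i)=-\sum_i(F_i-F_{i-1})\cdot w_i .
\]
Taking for $w_i$ a unit vector in the direction of $F_i-F_{i-1}$ yields (iii).
\end{proof}

\begin{lemma}[Approximate equilibria are almost planar and locally convex]\label{lem:planar}
In Lemma~\ref{lem:deform}, suppose that $\mu\leq10^{-4}/b$. Then there is a unit vector $u$ such that
\begin{equation}\label{eq:horizontal}
|T_i\cdot u|\leq4\sqrt\mu\qquad\text{for all }i,
\end{equation}
and such that the projection of $\sigma_p$ to the plane $u^\perp$, oriented by $u$, has non-negative turning angles and rotation number $b$.
\end{lemma}

\begin{proof}
Note that $\kappa^*(\sigma_p)\leq2\pi b+\mu$, and that $|F_i-F_0|\leq\mu$ for all $i$ by (iii). Given a unit vector $u$ satisfying \eqref{eq:horizontal}, let $\varphi_i$ be the oriented angle from the projection of $T_{i-1}$ to that of $T_i$. The scalar product of these projections is $\cos\theta_i-(T_{i-1}\cdot u)(T_i\cdot u)$, which exceeds $1/2$. Thus $|\varphi_i|<\pi/2$ and, by (i),
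\begin{equation}\label{eq:phi}
\tan\varphi_i=\frac{\sin(\theta_i)\,(\beta_i\cdot u)}{\cos\theta_i-(T_{i-1}\cdot u)(T_i\cdot u)},
\qquad|\varphi_i|\leq2\theta_i|\beta_i\cdot u|.
\end{equation}
We first find $u$ satisfying \eqref{eq:horizontal} and $\beta_i\cdot u>0$ for all $i$. This implies $\varphi_i\geq0$.

\medskip\noindent
\textbf{Case 1: $|F_0|\leq\sqrt\mu$.}
Then $|F_i|\leq2\sqrt\mu$ for all $i$. As the length of $\sigma_p$ is less than $2$, (ii) gives $|\beta_i-\beta_j|\leq4\sqrt\mu$ for all $i,j$. Choose $j$ with $\theta_j>0$ and let $u:=\beta_j$, which is a unit vector. Then $\beta_i\cdot u\geq1-4\sqrt\mu>0$ and $|T_i\cdot u|=|T_i\cdot(u-\beta_i)|\leq4\sqrt\mu$.

\medskip\noindent
\textbf{Case 2: $|F_0|>\sqrt\mu$.}
Let $u:=F_0/|F_0|$. By (ii),
\[
|T_i\cdot u|=\frac{|T_i\cdot(F_0-F_i)|}{|F_0|}\leq\sqrt\mu,\qquad
|(\beta_{i+1}-\beta_i)\cdot u|=\big|\big((F_i-F_0)\times e_i\big)\cdot u\big|\leq\mu|e_i|.
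\]
So \eqref{eq:horizontal} holds, and any two of the numbers $\beta_i\cdot u$ differ by at most $2\mu$. Suppose that they are neither all positive nor all negative. Then $|\beta_i\cdot u|\leq2\mu$ for all $i$, and \eqref{eq:phi} gives
\[
\sum_i|\varphi_i|\leq4\mu(2\pi b+\mu)<2\pi .
\]
This is impossible for a closed plane polygon. After replacing $u$ by $-u$ if necessary, all $\beta_i\cdot u$ are therefore positive.

\medskip
It remains to compute the rotation number $n=\frac1{2\pi}\sum_i\varphi_i$. The great circle arc from $T_{i-1}$ to $T_i$ lies in the zone $|x\cdot u|\leq8\sqrt\mu$ of the unit sphere. On this zone, the gradient of the longitude has norm at most $(1-64\mu)^{-1/2}\leq1+64\mu$. Hence
\[
2\pi n\leq(1+64\mu)(2\pi b+\mu)<2\pi(b+1),
\]
so $n\leq b$. Conversely, compressing $\sigma_p$ in the direction $u$ preserves its class, and its total rotation tends to $\sum_i\varphi_i=2\pi n$ as the compression factor tends to zero. By Theorem~\ref{thm:milnor}, $n\geq b$.
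\end{proof}

We now transfer this information back to the curve.

\begin{proposition}[Stability in Milnor's inequality]\label{prop:stability}
Let $0<\eta\leq10^{-7}/b$, and let $\gamma\in\C(\K)$ have finite ropelength and satisfy
\[
\TC(\gamma)\leq2\pi b+\frac{\eta}{\Rop(\gamma)}.
\]
Then there is a unit vector $u$ such that $\gamma$ lies in a slab of width $100\sqrt\eta$ orthogonal to $u$, and the projection of $\gamma$ to $u^\perp$ is an immersed curve with rotation number $b$. Moreover, $\spi(\K)=b$.
\end{proposition}

\begin{proof}
Let $\rho:=\Thi(\gamma)$ and $\mu:=440\eta$. Then $\mu h/40\geq\eta\rho$ and $\mu\leq10^{-4}/b$, so Lemmas~\ref{lem:deform} and~\ref{lem:planar} provide $\sigma:=\sigma_p$ and $u$. Let $P$ be the orthogonal projection to $u^\perp$.

Since $|\sigma'|\leq23/20$, \eqref{eq:horizontal} gives
\[
\big|(\sigma(s)-\sigma(t))\cdot u\big|\leq5\sqrt\mu\,d(s,t)\leq\tfrac52\sqrt\mu .
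\]
As $\K$ is non-trivial, $P\sigma$ is not injective, so some chord $\sigma(s)-\sigma(t)$ with $s\neq t$ is parallel to $u$. For this chord, \eqref{eq:chord} yields $\frac13\min\{d(s,t),\pi\rho\}\leq5\sqrt\mu\,d(s,t)$. Because $5\sqrt\mu<1/3$, the minimum equals $\pi\rho$, and so $\rho\leq3\sqrt\mu$. Therefore $\gamma$ lies in a slab of width $\frac52\sqrt\mu+\rho/50\leq3\sqrt\mu\leq100\sqrt\eta$.

Next, $|P\sigma'|\geq4/5$ and $|P\sigma'-P\gamma'|\leq3/20$. Hence $P\gamma'$ never vanishes and makes an angle of less than $\pi/4$ with both one-sided derivatives of $P\sigma$. Since also $|\varphi_i|<\pi/2$, the curves $P\gamma$ and $P\sigma$ have the same rotation number.

For the last claim, mollify $\sigma$ with a non-negative kernel supported in $(-h/2,h/2)$. The resulting smooth curve $\tilde\sigma$ satisfies $|\tilde\sigma'-\gamma'|\leq1/5$ and $|\tilde\sigma-\gamma|\leq\rho/10$. By Lemma~\ref{lem:perturb}, it represents $\K$, and so does every sufficiently small $C^1$ perturbation of it. Near each vertex, $P\tilde\sigma'$ moves monotonically along the segment between the two adjacent values of $P\sigma'$. Thus $P\tilde\sigma'=r(\cos\alpha,\sin\alpha)$, where $r>0$, $\alpha'\geq0$ and $\alpha(s+1)=\alpha(s)+2\pi b$. For small $\eps>0$, set
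\[
\alpha_\eps(s):=(1-\eps)\alpha(s)+2\pi b\eps s,\qquad\tau_\eps:=(\cos\alpha_\eps,\sin\alpha_\eps).
\]
The matrix $\int\tau_0\otimes\tau_0$ is invertible and $\int r\tau_0=0$. Hence there is $a_\eps\in\R^2$ with $a_\eps=O(\eps)$ and $\int(r+a_\eps\cdot\tau_\eps)\tau_\eps=0$. Replace $P\tilde\sigma$ by the closed curve with the same initial point and velocity $(r+a_\eps\cdot\tau_\eps)\tau_\eps$, and keep the $u$-component. As $\alpha_\eps'>0$, this gives a representative of $\K$ whose projection has positive curvature and rotation number $b$.
\end{proof}

The factor $1/\Rop(\gamma)$ in Proposition~\ref{prop:stability} is of the optimal order. To see this, and for later use, we need the ropelength of some explicit curves.

\begin{lemma}[Ropelength of degenerating families]\label{lem:family}
Let $\gamma_\eps$, $\eps\in[0,1]$, be a smooth family of immersed closed curves with $|\gamma_\eps(s)-\gamma_\eps(t)|\geq c\,\eps\,d(s,t)$ for some $c>0$. Then $\Rop(\gamma_\eps)\leq C/\eps$ for some $C$ and all $\eps\in(0,1]$.
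\end{lemma}

\begin{proof}
The speeds and curvatures of the curves are uniformly bounded. An arc whose chord is orthogonal to its initial tangent has total curvature at least $\pi/2$, so $d(s,t)$ is bounded away from zero on doubly critical pairs, uniformly in $\eps$. Now apply Lemma~\ref{lem:thick}.
\end{proof}

\begin{theorem}[Rate of approach to Milnor's bound]\label{thm:rates}
Let
\[
\delta_\K(R):=\inf\{\TC(\gamma)-2\pi b:\gamma\in\C(\K),\ \Rop(\gamma)\leq R\}.
\]
There is a constant $C$, depending on $\K$, such that for all large $R$,
\[
\delta_\K(R)\leq\frac{C}{R^2}\quad\text{if }\spi(\K)=b,\qquad\qquad
\frac{10^{-7}}{bR}\leq\delta_\K(R)\leq\frac CR\quad\text{if }\spi(\K)>b .
\]
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:stability}. If $\spi(\K)=b$, take a smooth representative $(x,z)$, where $x$ is a plane curve with positive curvature and rotation number $b$, and let $\gamma_\eps:=(x,\eps z)$. The function $\eps\mapsto\TC(\gamma_\eps)$ is smooth and even, with value $2\pi b$ at zero. By Lemma~\ref{lem:family}, $\Rop(\gamma_\eps)\leq C/\eps$. This gives the first estimate.

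In general, $\K$ has a smooth representative in plat position. It consists of $2b$ strands in $\{0\leq z\leq1\}$, which are graphs over $z$ and are vertical near their ends, joined by $2b$ planar convex arcs of total curvature $\pi$ each. Stretch the strands vertically by a large factor $\lambda$, and translate the arcs accordingly. The length is now $O(\lambda)$, the curvature is bounded, and the strands have total curvature $O(1/\lambda)$. In particular, sufficiently short arcs of the original curve become arcs of total curvature less than $\pi/2$, uniformly in $\lambda$, so their endpoints are not doubly critical. Since stretching decreases no distances, the thickness is bounded below by Lemma~\ref{lem:thick}. Hence $\Rop=O(\lambda)$ and $\TC=2\pi b+O(1/\lambda)$.
\end{proof}

\section{The shape of elastic knots}

We now apply Proposition~\ref{prop:stability} to the bending energy. Denote the $b$-fold covered circle of length one by
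\[
c_b(s):=\frac1{2\pi b}(\cos2\pi bs,\sin2\pi bs,0).
\]
We begin with comparison curves. For torus knots, these are the ones used in \cite{GRM17}.

\begin{lemma}[Thin closed braids]\label{lem:braids}
If $\bra(\K)=b$, then there is $C>0$ such that for each $\eps\in(0,1]$, some $\gamma_\eps\in\C(\K)$ satisfies $E(\gamma_\eps)\leq(2\pi b)^2+C\eps^2$ and $\Rop(\gamma_\eps)\leq C/\eps$.
\end{lemma}

\begin{proof}
There is a smooth map $y=(y_1,y_2)\colon\R/\Z\to\R^2$ with $|y|\leq1/2$ such that
\[
\gamma_\eps(s):=\big((1+\eps y_1(s))\cos2\pi bs,\ (1+\eps y_1(s))\sin2\pi bs,\ \eps y_2(s)\big)
\]
represents $\K$ for $\eps=1$. For $0<|\eps|\leq1$, the curve $\gamma_\eps$ arises from $\gamma_1$ by scaling the disc factor of a solid torus and, if $\eps<0$, rotating this factor by $\pi$. So it also represents $\K$. By \eqref{eq:CS}, the smooth function $\eps\mapsto E(\gamma_\eps)$ attains its minimum $(2\pi b)^2$ at $\eps=0$, which gives the energy bound.

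On the solid torus, the Euclidean distance is comparable to the product distance, and the scaling multiplies product distances by at least $|\eps|$. Hence Lemma~\ref{lem:family} applies. Finally, rescale and reparametrise $\gamma_\eps$, which changes neither $E$ nor $\Rop$.
\end{proof}

\begin{proposition}[Convergence to the circle]\label{prop:circle}
Let $\gamma_j\in\C(\K)$ be curves of finite ropelength with
\begin{equation}\label{eq:criterion}
\big(E(\gamma_j)-(2\pi b)^2\big)\Rop(\gamma_j)\to0 .
\end{equation}
Then, up to isometries of $\R^3$, $\gamma_j\to c_b$ strongly in $H^2$. In particular, $\bra(\K)=b$.
\end{proposition}

\begin{proof}
It suffices to prove the convergence along a subsequence. As $\Rop\geq2\pi$, we have $E(\gamma_j)\to(2\pi b)^2$. By \eqref{eq:CS},
\[
4\pi b\big(\TC(\gamma_j)-2\pi b\big)\leq E(\gamma_j)-(2\pi b)^2 .
\]
Thus Proposition~\ref{prop:stability} applies to $\gamma_j$ for large $j$, with constants $\eta_j\to0$. After rigid motions, we may assume that $\gamma_j(0)=0$ and that $u=(0,0,1)$ for all $j$.

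A subsequence converges weakly in $H^2$, and hence in $C^1$, to a unit-speed curve $\gamma_\infty$ with $E(\gamma_\infty)\leq(2\pi b)^2$. Since the widths of the slabs tend to zero, $\gamma_\infty$ lies in $u^\perp$. The projections of the $\gamma_j$ also converge to $\gamma_\infty$ in $C^1$, so $\gamma_\infty$ has rotation number $b$. Its signed curvature $k$ therefore satisfies
\[
\int_0^1(k-2\pi b)^2\,\mathrm ds=E(\gamma_\infty)-(2\pi b)^2\leq0 .
\]
Hence $\gamma_\infty$ is congruent to $c_b$. The convergence is strong because $\|\gamma_j''\|_{L^2}\to2\pi b=\|\gamma_\infty''\|_{L^2}$. Every embedded curve that is sufficiently $C^1$-close to $c_b$ is a closed $b$-braid, which proves the last claim.
\end{proof}

We are now in a position to prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Write $\rho_\vartheta:=\Thi(\gamma_\vartheta)=1/\Rop(\gamma_\vartheta)$. The constants $c,C>0$ may change from line to line.

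\medskip\noindent
\textbf{Case 1: $\bra(\K)=b$.}
Comparing $\gamma_\vartheta$ with the curve of Lemma~\ref{lem:braids} for $\eps=\vartheta^{1/3}$ gives
\begin{equation}\label{eq:upper}
\big(E(\gamma_\vartheta)-(2\pi b)^2\big)+\frac{\vartheta}{\rho_\vartheta}\leq C\vartheta^{2/3}.
\end{equation}
Both summands are non-negative. Hence $\rho_\vartheta\geq c\,\vartheta^{1/3}$ and
\[
\big(E(\gamma_\vartheta)-(2\pi b)^2\big)\Rop(\gamma_\vartheta)\leq C\vartheta^{1/3}.
\]
By Proposition~\ref{prop:circle}, $\gamma_\vartheta\to c_b$ strongly in $H^2$, up to isometries. In particular, every elastic knot for $\K$ is congruent to $c_b$.

For the two remaining bounds, we use that $c_b$ is unstable. The functional $E$ is smooth on the open set of regular curves in $H^2$, and a direct computation gives
\[
E\big((\cos\phi,\sin\phi,\eps z(\phi))\big)=(2\pi b)^2+2\pi b\,\eps^2\int_0^{2\pi b}\big(z''^2-z'^2\big)\,\mathrm d\phi+O(\eps^4)
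\]
for smooth $2\pi b$-periodic $z$. As $b\geq2$, the integral is negative for $z(\phi)=\cos(\phi/b)$. So the second derivative of $E$ at $c_b$ in the direction $w(s):=(0,0,\cos2\pi s)$ is negative. By continuity, there are $a>0$ and $\eps_0\in(0,1/8)$ such that
\[
E(\gamma+\eps w)+E(\gamma-\eps w)\leq2E(\gamma)-a\eps^2
\]
for all $\eps\in[0,\eps_0]$ and all $\gamma$ in an $H^2$-neighbourhood of $c_b$. For small $\vartheta$, we apply this to a suitable isometric copy of $\gamma_\vartheta$, with $\eps=\eps_0\rho_\vartheta$. By Lemma~\ref{lem:perturb}, both perturbed curves lie in the same class as this copy, so they have energy at least $(2\pi b)^2$. It follows that
\[
E(\gamma_\vartheta)-(2\pi b)^2\geq\tfrac12a\eps_0^2\rho_\vartheta^2 .
\]
Together with \eqref{eq:upper}, this gives $\rho_\vartheta\leq C\vartheta^{1/3}$. Consequently, $E_\vartheta(\gamma_\vartheta)-(2\pi b)^2\geq\vartheta/\rho_\vartheta\geq c\,\vartheta^{2/3}$.

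\medskip\noindent
\textbf{Case 2: $\bra(\K)>b$.}
No sequence in $\C(\K)$ converges in $C^1$ to a copy of $c_b$, as its members would eventually be closed $b$-braids. So $c_b$ is not an elastic knot for $\K$. By Proposition~\ref{prop:circle}, no sequence satisfies \eqref{eq:criterion} either. Hence there is $c>0$ with $E(\gamma)\geq(2\pi b)^2+c/\Rop(\gamma)$ for all $\gamma\in\C(\K)$, and therefore
\[
E_\vartheta(\gamma_\vartheta)-(2\pi b)^2\geq c\rho_\vartheta+\frac\vartheta{\rho_\vartheta}\geq2\sqrt{c\,\vartheta}.\qedhere
\]
\end{proof}

\begin{remark}[Wires of prescribed thickness]
Instead of penalising the ropelength, one may minimise $E$ under the constraint $\Thi\geq\rho$ and let $\rho\to0$. If $\bra(\K)=b$, then Lemma~\ref{lem:braids} shows that the minimisers satisfy $E\leq(2\pi b)^2+C\rho^2$, while $\Rop\leq1/\rho$. Thus \eqref{eq:criterion} holds, and the limit is again the $b$-fold covered circle.
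\end{remark}

\begin{remark}[On the converse]
It has also been suggested that circular elastic knots occur only when the bridge index and the braid index agree, cf.\ \cite{GRM17,DER21}. Theorem~\ref{thm:intro}(ii) confirms this for the circle covered $b$ times. We do not decide whether a circle covered more than $b$ times can be an elastic knot for a class of bridge index $b$. Its total curvature exceeds Milnor's bound by at least $2\pi$, so Proposition~\ref{prop:stability} does not apply to it.
\end{remark}

\end{document}
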